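\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathcal W}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Absolutely unsolvable Word Problem and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a computably presented amenable group whose Word Problem is solvable only on negligible sets, with respect to every finite generating set. Its Upper Banach generic Word Problem is solvable, which answers part of a question of Carnevale and Cavaleri. We also obtain amenable groups with solvable Word Problem in which every algorithm exceeds a prescribed computable time bound on almost all inputs. All these groups are quotients of one amenable group, which with high probability remains infinite after adding any fixed number of long random relators.
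\end{abstract}
\maketitle

\section{Introduction}
In the classical groups with \emph{unsolvable Word Problem (WP)}, hard instances are rare. Kapovich, Myasnikov, Schupp and Shpilrain~\cite{KMSS} explained why: as soon as a finite index subgroup maps onto an infinite group with solvable WP, a partial algorithm gives the correct answer on a \emph{generic} set of words. Their work, together with the needs of group-based cryptography, started a search for groups whose WP is hard on most inputs. The strongest requirement of this kind is due to Myasnikov and Rybalov~\cite{MR}: a problem is \emph{absolutely unsolvable} if every correct partial algorithm stops only on a \emph{negligible} set.

Two earlier results are closest to ours. Gilman, Myasnikov and Osin~\cite{GMO} proved that if a finitely presented \emph{amenable} group has unsolvable WP, then its WP is unsolvable on exponentially generic sets. This does not exclude generic solvability, which holds for instance in all finitely generated solvable groups. Myasnikov and Osin~\cite{MO} constructed \emph{Dehn monsters}, infinite computably presented groups in which no algorithm lists infinitely many distinct elements, and Carnevale and Cavaleri~\cite{CC} proved that these have unsolvable generic WP. The groups of~\cite{MO} are Golod--Shafarevich, hence non-amenable~\cite{Ers}. Like the later examples of~\cite{KM,KlM}, they have arbitrarily large finite quotients, so their WP is solvable on sets of density arbitrarily close to~$1$.

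To our knowledge, the literature contains no computably presented group with absolutely unsolvable WP, and no computably presented amenable group with unsolvable generic WP. Our main result provides both at once. It is proved in Section~\ref{sec:wp}; the definitions are recalled in Section~\ref{notation}.

\begin{theor}\label{thA}
There exists an infinite, $2$-generated, computably presented, amenable group $\Gamma$ with the following property. For every finite generating set $Y$ of $\Gamma$, every non-negligible computably enumerable subset of $\F_Y$ contains a word which is trivial in $\Gamma$. In particular, the WP of $\Gamma$ is solvable only on negligible subsets of $\F_Y$.
\end{theor}

Carnevale and Cavaleri considered the class $\mathcal C_3$ of groups with unsolvable \emph{Upper Banach generic (UB-generic)} WP, which contains the Dehn monsters, and the class $\mathcal C_4\supset\mathcal C_3$ of groups with unsolvable generic WP for all finite generating sets. As part of \cite[Question~4.4]{CC} they asked whether this inclusion is strict, in general or among computably presented amenable or sofic groups.

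\begin{cor}\label{corB}
The group $\Gamma$ can be chosen with solvable UB-generic WP. Hence the inclusion $\mathcal C_3\subset\mathcal C_4$ is strict, even among computably presented amenable groups.
\end{cor}

The construction also has a counterpart in complexity.

\begin{theor}\label{thC}
For every computable function $f\colon\mathbb N\to\mathbb N$ there exists a $2$-generated amenable group with solvable WP such that, for every finite generating set $Y$ and every correct partial algorithm for the WP, the set of $w\in\F_Y$ on which the algorithm stops within $f(|w|)$ steps is negligible.
\end{theor}

Behind these results lies an amenable group which reacts to random relators as a hyperbolic group does. The groups above are quotients of it.

\begin{theor}\label{thD}
There exists a $2$-generated amenable group $\Delta$ with solvable WP with the following property. Fix $m\geq1$ and a finite generating set $Y$, and let $w_1,\dots,w_m\in\F_Y$ be independent uniformly random words of lengths $n_1,\dots,n_m$. Then $\Delta/\ncl{w_1,\dots,w_m}$ is infinite with probability tending to $1$ as $\min_i n_i\to\infty$.
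\end{theor}

As in~\cite{MO}, we follow Post's construction of a simple set: we wait until an algorithm declares many words non-trivial, and then we make one of them trivial. The difficulty is that the group must become amenable while we wait, and must remain able to accept the new relator however late it comes.

We alternate two operations on cubulated hyperbolic groups. The first (Section~\ref{sec:cub}) creates almost invariant measures, by means of the Dehn filling theorems of Wise and of Agol, Groves and Manning. The second (Sections~\ref{sec:sc} and~\ref{sec:rand}) kills random words. It uses Wise's idea of extending walls across relators by pairing opposite ones~\cite{W04,W21}. Futer and Wise~\cite{FW} cubulated random quotients in this way in a density model, and quotients by random walks are studied in~\cite{ABMNR}. We need a version which allows torsion and arbitrary generating sets and has polynomial bounds, so we prove one. In Section~\ref{sec:tree} we perform these operations for all possible future relators simultaneously, and show that the diagonal product of the resulting groups is amenable. For earlier amenable limits of hyperbolic groups see~\cite{OOS}, and for other uses of diagonal products see~\cite{BZ,KP}.

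We do not obtain a finite presentation, nor an amenable Dehn monster. We return to these points at the end of the paper.

\subsection{Notation and preliminaries}\label{notation}
We write $\F_Y$ for the free group on a finite set $Y$, viewed as the set of reduced words, and $S_n(\F_Y)$ for its sphere of radius $n$. Let $|Y|\ge2$. A set $S\subset\F_Y$ is \emph{negligible} if $|S\cap S_n(\F_Y)|/|S_n(\F_Y)|\to0$, and \emph{generic} if its complement is negligible; using balls gives the same notions. The WP of a quotient of $\F_Y$ is \emph{solvable on $S$} if some partial algorithm stops on $S$ and is correct whenever it stops. The quotient is \emph{computably presented} if its trivial words form a computably enumerable (c.e.)\ set. If the quotient is infinite, this set is negligible; see \cite[Section~2]{CC}. A set is \emph{UB-generic} if it contains a translate of every ball.

We fix a set $X$ with two elements. Groups denoted by $H$ are quotients of $\F_X$, with word metric $d$ and balls $B(n)$ around the identity. A finitely supported probability measure $\mu$ on $H$ is \emph{$\varepsilon$-invariant} if $\|x\mu-\mu\|_1\le\varepsilon$ for $x\in X$. This property passes to quotients, and $H$ is amenable if and only if such a measure exists for every $\varepsilon>0$.

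We refer to~\cite{BH} for hyperbolic geometry. From a finite presentation of a hyperbolic group one can compute a hyperbolicity constant and a solution of the WP, by an algorithm which stops only on hyperbolic groups~\cite{Pap}. Quasiconvexity of a finitely generated subgroup is likewise semi-decidable, with a computable constant. For quasiconvex subgroups one can decide membership, finiteness of the index, almost malnormality, and whether two of them have conjugates with infinite intersection~\cite{KMW}.

All constants implied by $O(\cdot)$ are absolute, and $Q_0$ is a sufficiently large absolute integer.

\section{Cubulated groups and almost invariant measures}\label{sec:cub}
We denote by $\mathcal H$ the class of non-elementary hyperbolic quotients of $\F_X$ which are virtually compact special and have no non-trivial finite normal subgroup. These groups are residually finite~\cite{HagW}.

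Let $H\in\mathcal H$ and let $P_1,\dots,P_n$ be an almost malnormal family of quasiconvex subgroups. A \emph{filling} is a quotient $\bar H=H/\ncl{N_1,\dots,N_n}$ with $N_i\lhd P_i$. A statement holds for \emph{deep} fillings if it holds whenever each $N_i$ has finite index in $P_i$ and lies in a suitable fixed finite index subgroup. The \emph{height} of $K\leq H$ is the largest number of distinct cosets $g_iK$ such that $\bigcap g_iKg_i^{-1}$ is infinite. It is finite if $K$ is quasiconvex~\cite{GMRS}. We use the following results.
\begin{itemize}
\item[(D1)] If the $N_i$ avoid a suitable finite set of non-trivial elements, then $H\to\bar H$ is injective on a prescribed finite set, and the $P_i/N_i$ embed in $\bar H$ as an almost malnormal family \cite[Theorem~1.1]{Os07}.
\item[(D2)] Deep fillings are hyperbolic and virtually compact special. This is Wise's Malnormal Special Quotient Theorem \cite{W21}, \cite[Corollary~2.8]{AGM}.
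\item[(D3)] Let $K$ be quasiconvex of height $k\ge1$. There is a family $P_1,\dots,P_n$ as above, each member virtually contained in a conjugate of $K$, such that in deep fillings the image of $K$ is quasiconvex, has height less than $k$, and misses the images of finitely many prescribed elements of $H\setminus K$ \cite[Appendix, Theorem~A.22 and proof of Theorem~A.1]{Agol}.
\end{itemize}

\begin{lemma}\label{fill}
Let $H\in\mathcal H$, let $K\le H$ be quasiconvex of infinite index, and let $B\subset H$ be finite. There is a quotient $\bar H\in\mathcal H$ of $H$ into which $B$ injects and in which $K$ has finite image.
\end{lemma}
\begin{proof}
We argue by induction on the height $k$ of $K$. If $k=0$, then $K$ is finite. Otherwise take the family of (D3), whose members have infinite index. Since $H$ has no non-trivial finite normal subgroup, we can add to it two infinite cyclic subgroups $\langle z_1\rangle,\langle z_2\rangle$, keeping it almost malnormal (\cite[Section~3]{AMO} and \cite[Corollary~1.7]{Os06}). Take a deep filling $\bar H$ along the $P_i$, and apply (D1) to the larger family, with trivial kernels in the $\langle z_i\rangle$.

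The set $B$ injects, and the $\langle z_i\rangle$ remain an almost malnormal pair of infinite cyclic groups. So $\bar H$ is non-elementary. A finite normal subgroup of $\bar H$ commutes with a power of $z_1$, hence lies in $\langle z_1\rangle$ and is trivial. By (D2), $\bar H\in\mathcal H$. By (D3), the image of $K$ is quasiconvex, of height less than $k$ and of index at least $k$. In an infinite group the height of a finite index subgroup equals its index. Thus the image has infinite index, and induction applies.
\end{proof}

\begin{propo}\label{reiter}
For every $H\in\mathcal H$ and $k\geq1$ there is a quotient $\bar H\in\mathcal H$ into which $B(k)$ injects and which carries a $1/k$-invariant measure with rational values.
\end{propo}
\begin{proof}
Let $H'=\pi_1C$ have finite index in $H$, with $C$ a compact special cube complex. Some hyperplane $V$ of $C$ is non-separating. Otherwise the hyperplanes would make $C$ a space with walls, two walls crossing exactly when the hyperplanes intersect. The $\pi_1$-injective map from $C$ to its Salvetti complex~\cite{HagW} would then factor through the dual CAT(0) cube complex, which is absurd.

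Let $C'$ be the complement of the open carrier of $V$, and $A=\pi_1C'$. Then $H'$ is an HNN extension of $A$, with stable letter $t$. In the infinite cyclic cover dual to $V$, take $n$ consecutive copies of $C'$ together with the carriers between them. This is a compact locally convex subcomplex. Its fundamental group $K=\langle t^iAt^{-i}:0\le i<n\rangle$ is therefore quasiconvex, and it has infinite index.

Apply Lemma~\ref{fill} to $K$ and $B(k)$, and let $u$ be the uniform measure on the image of $K$. The measure $\nu=\frac1n\sum_{i=0}^{n-1}t^{-i}u$ is $A$-invariant, and $\|t\nu-\nu\|_1\le2/n$. Let $\mu$ be the average of the $\tau\nu$, with $\tau$ in a fixed left transversal of $H'$. For $x\in X$ we have $x\tau=\tau'h$, where $\tau\mapsto\tau'$ is a permutation and $h$ lies in a finite subset of $H'$ independent of $n$. So $\mu$ is $1/k$-invariant for large $n$.
\end{proof}

We now give a quantitative description of $\mathcal H$. Sums of finite sets are taken modulo~$2$.

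\begin{definition}\label{structure}
A \emph{$Q$-structure} on $H$ consists of a subgroup $E$, an $H$-set $\W$ of \emph{walls}, and an equivariant map $c$ from $H\times H$ to the finite subsets of $\W$ with $c(x,z)=c(x,y)+c(y,z)$, subject to the conditions below. A wall $W$ is \emph{dual} to an edge $\{x,y\}$ of the Cayley graph if $W\in c(x,y)$, and its \emph{carrier} $|W|$ is the set of endpoints of such edges.
\begin{itemize}
\item[(S1)] The Cayley graph of $H$ is $Q$-hyperbolic.
\item[(S2)] Carriers are non-empty and $Q$-quasiconvex.
\item[(S3)] $d(x,y)/Q-Q\le\#c(x,y)\le Q\,d(x,y)$ for all $x,y\in H$.
\item[(S4)] $E$ is a proper, malnormal, $Q$-quasiconvex subgroup, freely generated by two elements of $B(Q)$, and it acts freely on $\W$.
\end{itemize}
As the input or output of an algorithm, such a structure is given by $Q$, a finite presentation, the basis of $E$, and algorithms for $c$, for the action and for equality of walls.
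\end{definition}

A $Q$-structure is a $Q'$-structure for all $Q'\geq Q$. The role of $E$ is to provide a spectral gap in Section~\ref{sec:rand}.

\begin{lemma}\label{equiv}
A group $H$ belongs to $\mathcal H$ if and only if it has a $Q$-structure for some $Q$. There is an algorithm which, given a finite presentation of $H$, stops exactly in this case and outputs such a structure.
\end{lemma}
\begin{proof}
Suppose that $H$ has a $Q$-structure. Each wall $W$ splits $H$ into two parts, $x$ and $y$ being separated when $W\in c(x,y)$. Only finitely many carriers contain $1$. So there are finitely many orbits of walls, and wall stabilizers act cocompactly on carriers and are quasiconvex. Thus $H$ acts cocompactly on the dual cube complex \cite{Sag,HrW}, and properly by (S3). By Agol's theorem~\cite{Agol}, $H$ is virtually compact special. It contains $E$, so it is non-elementary. A finite normal subgroup commutes with a non-trivial element of $E$, hence lies in $E$ and is trivial.

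Conversely, let $H\in\mathcal H$ and let $H'=\pi_1C$ be as above. Choose an $H'$-equivariant map $\phi$ from $H$ to the vertices of the universal cover $\widetilde C$; it is a quasi-isometry. Let $\W$ consist of the pairs $(a,V)$, with $a\in H$ and $V$ a hyperplane of $\widetilde C$, modulo $(ah,V)=(a,hV)$ for $h\in H'$. Declare $(a,V)\in c(x,y)$ if $V$ separates $\phi(a^{-1}x)$ from $\phi(a^{-1}y)$. Then
$$\#c(x,y)=\sum_{aH'\in H/H'}d_{\widetilde C}\big(\phi(a^{-1}x),\phi(a^{-1}y)\big).$$
Discard the walls with empty carrier and the finitely many walls with finite orbit. Hyperplane stabilizers are quasiconvex, so (S1)--(S3) hold for large $Q$.

For each orbit of walls, Lemma~\ref{fill} gives a quotient in $\mathcal H$ where the corresponding stabilizers become finite. In a group of $\mathcal H$, three independent long simple random walks freely generate a malnormal quasiconvex subgroup, with probability tending to $1$~\cite{MS}. Apply this at once to $H$ and to these finitely many quotients. We get a malnormal quasiconvex free subgroup of rank $3$ in $H$ which injects into each quotient, and therefore acts freely on $\W$. Take for $E$ a free factor of rank $2$.

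For the algorithm, verify hyperbolicity and search for $H'$, $C$ and an isomorphism $H'\cong\pi_1C$. These data determine $c$, the wall stabilizers and the constants in (S1)--(S3) effectively. Then search for a quasi-isometrically embedded free subgroup of rank $2$ satisfying (S4), using the algorithms recalled in Section~\ref{notation}.
\end{proof}

Searching through finite sets of additional relators and through rational measures, we obtain the following.

\begin{corollary}\label{algA}
There is an algorithm which, given a finite presentation of $H\in\mathcal H$ and $k\ge1$, outputs a quotient $\mathsf A(H,k)$ as in Proposition~\ref{reiter} and a $Q$-structure on it, for some $Q$.
\end{corollary}

\section{Walls and small cancellation}\label{sec:sc}
In this section $H$ has a $Q$-structure with $Q\ge Q_0$, and
$$P\ge Q^2,\qquad \ell=P^3,\qquad R=P^2/100,$$
with $P$ an integer. In particular $R$ exceeds every quantity of the form $O(P)$ below.

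\begin{definition}\label{transverse}
Geodesic segments $\gamma_1,\dots,\gamma_m$ in the Cayley graph are \emph{$P$-transverse} if no two vertices of a $\gamma_i$ at distance at least $P$ lie within $Q^2$ of one of the following: the same carrier, the same coset $hE$, or the same translate $h\gamma_j$ with $(h,j)\ne(1,i)$.
\end{definition}

This property is decidable, since only finitely many such sets come near $\gamma_i$.

\begin{propo}\label{kill}
Let $\gamma_i=[1,g_i]$, $1\le i\le m$, be $P$-transverse geodesics of length at least $\ell^2$. One can compute a quotient $\bar H$ of $H$ with an $\ell^2$-structure, such that all the $g_i$ are trivial in $\bar H$ and $B(\ell/10)$ injects into $\bar H$.
\end{propo}

The rest of the section is devoted to the proof.

\subsection{The relators}
Cut each $\gamma_i$ into segments of length $\ell$ or $\ell+1$. For such a segment $\sigma$, going from $p$ to $q$, put $r_\sigma=qp^{-1}$, and let $L_\sigma$ be the bi-infinite path formed by the $r_\sigma^k\sigma$, parametrized by length. A \emph{block} is a translate $g\sigma$. An \emph{axis} is a translate $L=gL_\sigma$, and we put $r_L=gr_\sigma g^{-1}$. Blocks are indexed by the pairs $(g,\sigma)$ and axes by the pairs $(g\langle r_\sigma\rangle,\sigma)$, so each block belongs to exactly one axis. We set
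$$N=\langle r_L:L\text{ an axis}\rangle,\qquad \bar H=H/N.$$
Each $g_i$ is a product of elements $r_\sigma$, so it lies in $N$.

We say that a segment \emph{follows} a set if it lies in its $O(P)$-neighborhood. Two geodesics with $O(P)$-close endpoints are $O(Q)$-close, except within $O(P)$ of their ends. So transversality gives:
\begin{equation}\label{blocks}
\begin{gathered}
\text{a block follows a carrier, a coset of $E$ or another block}\\
\text{only along a length $O(P)$.}
\end{gathered}
\end{equation}
In particular, consecutive blocks of an axis have Gromov product $O(P)$ at their common end. Hence every arc of an axis is at Hausdorff distance $O(P)$ from a geodesic, and an arc of length $t$ has endpoints at distance at least $t-O(P)(1+t/\ell)$.

We project vertices to nearest vertices of $L$. Let $I_L(x,y)$ be the arc of $L$ between the projections of $x$ and $y$, and let $d_L(x,y)$ be its length. We use the following standard properties of projections in a hyperbolic space. Points at distance $O(P)$ have projections at distance $O(P)$. All of $[x,y]$ projects within $O(P)$ of $I_L(x,y)$. Unless $d_L(x,y)=O(P)$, a subsegment of $[x,y]$ is at Hausdorff distance $O(P)$ from $I_L(x,y)$, and the two remaining subsegments project within $O(P)$ of the ends of this arc.

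\begin{lemma}\label{proj}
Let $L$ be an axis.
\begin{enumerate}
\item The projection to $L$ of a carrier, of a coset of $E$, or of an axis $L'\ne L$ has diameter $O(P)$.
\item If the projections of $x$ and of $L'\neq L$ to $L$ are at least $R$ apart, then the projections of $x$ and of $L$ to $L'$ are $O(P)$-close.
\item If $d_L(x,y)\ge0.6\ell$, then $d(x,ry)<d(x,y)$ for $r=r_L$ or $r=r_L^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that two points $z,z'$ of one of the sets in (1) have $d_L(z,z')=t$. Then $[z,z']$ follows a single block of $L$ along a length at least $\min(t,\ell)/3-O(P)$. It also follows the set itself. If that set is an axis, a third of this portion follows a single one of its blocks. So \eqref{blocks} gives $t=O(P)$.

Assertion (2) is the usual Behrstock inequality. A shortest geodesic from $x$ to $L'$ passes $O(P)$-close to $L$, and all its points project to $L'$ within $O(P)$ of its endpoint.

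For (3), let $p,q$ be the projections of $x,y$. Then $d(x,y)\ge d(x,p)+d(p,q)+d(q,y)-O(P)$. Moving $q$ by one period towards $p$ decreases $d(p,q)$ by at least $0.2\ell-O(P)$.
\end{proof}

We need Olshanskii's Greendlinger lemma \cite[Lemma~6.6]{Ols}, in the quantitative form of \cite[Section~4.1]{OOS}; see also \cite[Theorem~3.4]{Cou}. It says that, for some absolute constant $\kappa$, the following holds. Let $\mathcal R$ be a finite set of words of length at least $\kappa^3Q$, geodesic in the $Q$-hyperbolic group $H$, and closed under inverses and cyclic shifts. Assume that $asa^{-1}=s'$ in $H$ whenever $s,s'\in\mathcal R$ have prefixes $u,u'$ with $|u|\ge|s|/\kappa$ and $u'=aub$ in $H$, where $a,b\in B(\kappa Q)$. Then $H/\ncl{\mathcal R}$ is $(\kappa\max_{\mathcal R}|s|)$-hyperbolic. Moreover, every geodesic word representing a non-trivial element of $\ncl{\mathcal R}$ has a subword equal in $H$ to $aub$, where $a,b\in B(\kappa Q)$ and $u$ is a prefix of some $s\in\mathcal R$ with $|u|\ge0.95|s|$.

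\begin{lemma}\label{green}
The group $\bar H$ is $O(\ell)$-hyperbolic. For all $x\in H$ and $1\ne g\in N$ there is an axis $L$ with $d_L(x,gx)\ge0.9\ell$.
\end{lemma}
\begin{proof}
Let $\mathcal R$ consist of the shortest words conjugate to the $r_\sigma^{\pm1}$. Each $s\in\mathcal R$ represents some $r_L^{\pm1}$ and has length between $\ell-O(P)$ and $\ell+1$. The periodic path labeled by $s$ is an $|s|$-local geodesic, so it is at Hausdorff distance $O(P)$ from $L$. If $u'=aub$ as above, the axes of $asa^{-1}$ and $s'$ follow each other, in the same direction, along a length at least $R$. They coincide by Lemma~\ref{proj}(1), so $asa^{-1}=s'$. Now apply the quoted result to a geodesic word for $x^{-1}gx$.
\end{proof}

This gives (S1) for $\bar H$, and shows that $B(\ell/10)$ and $E$ inject into $\bar H$. We call $[x,y]$ \emph{reduced} if $d_L(x,y)<0.6\ell$ for all $L$. By Lemma~\ref{proj}(3), geodesics of $\bar H$ lift to reduced geodesics of $H$.

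\subsection{Extending the walls}
We first replace $\W$ by two copies of itself, which doubles $\#c(x,y)$. By Lemma~\ref{proj}(1), the edges of an axis $L$ dual to a wall $W$ lie in an arc of length $O(P)$. If their number is odd, we say that $W$ \emph{crosses} $L$, and we call the first of them its \emph{position}. By (S3), an arc of length $t\le\ell+1$ contains at least $t/Q-O(PQ)$ positions, counted with multiplicity. Any arc of length $t$ contains at most $2Qt$ positions.

List the walls crossing $L_\sigma$ by position, as $(W_i)_{i\in\mathbb Z}$, breaking ties periodically. Thanks to the doubling the period is even, say $r_\sigma W_i=W_{i+2h}$. We transport this list to the translates of $L_\sigma$. The estimates above give $h\ge\ell/(4Q)$, and
\begin{equation}\label{far}
\text{if $|i-j|\ge\ell/(20Q)$, the positions of $W_i$ and $W_j$ are at least $2R$ apart.}
\end{equation}
A \emph{bridge} is a pair consisting of an axis $L$ and a class $\{W_{i+kh}:k\in\mathbb Z\}$ of walls crossing it. It is fixed by $r_L$. Join each bridge to its walls. By a \emph{component} we mean a connected component $Z$ of the resulting bipartite graph, and $|Z|$ denotes the union of the carriers of its walls.

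\begin{lemma}\label{chain}
Let $V_0,\beta_1,V_1,\dots,\beta_k,V_k$ be a path without backtracking in a component, where the $V_i$ are walls and $\beta_i$ is a bridge on the axis $L_i$. Let $u\in|V_0|$ and $v\in|V_k|$. Then $u$ and $v$ project to $L_i$ within $O(P)$ of the positions of $V_{i-1}$ and $V_i$, respectively.
\end{lemma}
\begin{proof}
These two positions are at least $2R$ apart by \eqref{far}. Moreover $L_i\ne L_{i+1}$, because distinct bridges on one axis have no wall in common. Both axes meet $|V_i|$. So, by Lemma~\ref{proj}(1), each projects to the other within $O(P)$ of the position of $V_i$.

The claim for $u$ holds for $i=1$ by Lemma~\ref{proj}(1). If it holds for $i$, then $u$ and $L_{i+1}$ project at least $R$ apart on $L_i$, and Lemma~\ref{proj}(2) gives it for $i+1$, with a constant independent of $i$. The claim for $v$ is symmetric.
\end{proof}

Taking $u=v$, we see that components are trees, and that distinct walls of a component have disjoint carriers. In general, $[u,v]$ passes $O(P)$-close to all the positions in the lemma. So one can go from $u$ to $v$ through subsegments of $[u,v]$ which follow, in turn,
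\begin{equation}\label{pieces}
|V_0|,\ L_1,\ |V_1|,\ \dots,\ L_k,\ |V_k|,
\end{equation}
and those following the $L_i$ have length at least $R$. Each $L_i$ meets $|Z|$ in every period. Hence $|Z|$ is $2\ell$-quasiconvex. For a coset $Z$ of $E$ we write $|Z|=Z$.

\begin{lemma}\label{separate}
Let $Z\ne Z'$ be two components, or two left cosets of $E$, in the same $N$-orbit. There is an axis $L$ such that $d_L(z,z')\ge0.8\ell$ for all $z\in|Z|$ and $z'\in|Z'|$. In particular, no reduced geodesic joins $|Z|$ to $|Z'|$.
\end{lemma}
\begin{proof}
We first show that, for every axis $L$, either $r_LZ=Z$ or the projection of $|Z|$ to $L$ has diameter at most $R$. For cosets this is Lemma~\ref{proj}(1). If a component $Z$ contains a bridge on $L$, then $r_LZ=Z$. Otherwise, suppose that $u,v\in|Z|$ and $d_L(u,v)>R$. Then a subsegment $J$ of $[u,v]$ of length $R/2$ follows $L$. The subsegments of \eqref{pieces} following the $L_i\neq L$ are longer than $J$ and meet it in a length $O(P)$, so they miss its middle half. This half therefore follows a single carrier, contrary to Lemma~\ref{proj}(1).

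Now choose an $N$-translate of the pair $(Z,Z')$, which we rename $(Z,Z')$, an element $g\in N$ with $gZ=Z'$, and $z\in|Z|$, so that $d(z,gz)$ is minimal. By Lemmas~\ref{green} and~\ref{proj}(3) there are $L$ and $r=r_L^{\pm1}$ with $d_L(z,gz)\ge0.9\ell$ and $d(z,rgz)<d(z,gz)$. If $r$ fixed $Z$ or $Z'$, then $(Z,rgZ)$ would be an $N$-translate of $(Z,Z')$, contrary to minimality. So both $|Z|$ and $|Z'|$ have projections of diameter at most $R$, and the result follows.
\end{proof}

Let $\bar\W$ be the set of $N$-orbits of components and $\rho\colon\W\to\bar\W$ the natural map. Extend $\rho$ additively, modulo $2$, to finite sets, and define
$$\bar c(\bar x,\bar y)=\rho\,c(x,y).$$
To see that this is well defined, it suffices to check that $\rho\,c(x,r_Lx)=\emptyset$. Since $c(x,r_Lx)=c(x,p)+c(p,r_Lp)+r_Lc(p,x)$ for all $p$, we may assume that $x\in L$. Summing over the edges of one period, we find that an $\langle r_L\rangle$-orbit of walls meets $c(x,r_Lx)$ in an odd number of elements exactly when its walls cross $L$. The bridges match these $2h$ orbits in pairs, so the image under $\rho$ vanishes.

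By Lemmas~\ref{chain} and~\ref{separate}, $\rho$ is injective on the walls dual to an edge. So the carrier of the orbit of a component $Z$ is the image of $|Z|$. By Lemma~\ref{separate}, a geodesic of $\bar H$ with endpoints in this image lifts to a geodesic with endpoints in $|Z|$. This proves (S2). The upper bound in (S3) is clear, and the next lemma gives the lower bound.

\begin{lemma}\label{lower}
If $\gamma=[x,y]$ is a lift of a geodesic of $\bar H$, then $\#c(x,y)\le(1+2Q\ell)\,\#\bar c(\bar x,\bar y)$.
\end{lemma}
\begin{proof}
The carrier of every wall of $c(x,y)$ meets $\gamma$. Call $W\in c(x,y)$ \emph{lonely} if no other wall of its component has a carrier meeting $\gamma$. By Lemma~\ref{separate}, a lonely wall is the only element of $c(x,y)$ in its fiber under $\rho$. So the number of lonely walls is at most $\#\bar c(\bar x,\bar y)$.

Write $I_L=I_L(x,y)$. Call $L$ \emph{heavy} if $I_L$ contains at least $h/2$ positions, where $2h$ is the period of $L$ as above. Suppose that $W\in c(x,y)$ is not lonely. By Lemma~\ref{chain}, there is an axis $L$ such that
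\begin{equation}\label{partner}
\begin{gathered}
\text{$W$ and another wall of its bridge on $L$}\\
\text{have positions within $O(P)$ of $I_L$.}
\end{gathered}
\end{equation}
This axis is heavy, as $I_L$ contains at least $h-O(PQ)$ positions. Since $\gamma$ is reduced, one axis accounts in this way for at most $2Q\ell$ walls. It remains to associate distinct lonely walls with distinct heavy axes.

Let $L$ be heavy, let $W_i,\dots,W_j$ be the walls with position in $I_L$, and let $W=W_k$ with $k=\lfloor(i+j)/2\rfloor$. As $I_L$ has length less than $0.6\ell$,
$$\ell/(8Q)\le j-i+1\le2h-\ell/(3Q).$$
By \eqref{far}, the position of $W$ is at least $2R$ from the ends of $I_L$, and the other walls of its bridge have positions at least $2R$ outside $I_L$. Let $p,q$ be the projections of $x,y$. Then $W\in c(p,q)$, while $|W|$ misses $[x,p]$ and $[q,y]$. Hence $W\in c(x,y)$.

We claim that there is no axis $L'\ne L$ crossed by $W$ such that $I_{L'}$ has length at least $R$ and comes within $O(P)$ of the position of $W$ on $L'$. Otherwise a subsegment of $\gamma$ of length $R/2$ would follow $L'$ and contain a point $a$ within $O(P)$ of $|W|$. The point $a$ projects to $L$ within $O(P)$ of the position of $W$, so $\gamma$ follows $L$ along a length $R$ on both sides of $a$. This contradicts Lemma~\ref{proj}(1).

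Thus \eqref{partner} fails for $W$ and every axis, so $W$ is lonely. The claim also shows that $W$ is not associated with another heavy axis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{kill}]
It remains to check (S4) for the image $\bar E\cong E$, and effectiveness. By Lemma~\ref{separate}, a geodesic of $\bar H$ with endpoints in $\bar E$ lifts to a geodesic with endpoints in $E$. So $\bar E$ is $Q$-quasiconvex. By the same lemma a generator outside $E$ stays outside $\bar E$, so $\bar E$ is proper.

Let $Z$ be a component or a left coset of $E$, and suppose that $1\ne e\in E$ fixes its $N$-orbit. Choose $Z$ in this orbit, $z\in|Z|$ and $y\in E$ with $d(y,z)$ minimal. Then $[y,z]$ is reduced. For every axis $L$,
$$d_L(z,e^kz)\le d_L(z,y)+O(P)+d_L(e^ky,e^kz).$$
The two outer terms are at most $0.6\ell+O(P)$. If both exceed $0.1\ell$, then $L$ comes within $d(y,z)+O(P)$ of both $y$ and $e^ky$. For large $k$ this is impossible for all $L$, by Lemma~\ref{proj}(1). So Lemma~\ref{separate} gives $e^kZ=Z$ for large $k$.

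If $Z$ is a coset, then $Z=E$ by malnormality. This proves that $\bar E$ is malnormal. If $Z$ is a component, then $g=e^k$ acts on the tree $Z$. It fixes no wall by (S4), and no bridge because $E\cap N=1$. So it translates a line of $Z$. Let $L$ be the axis of a bridge on this line, and let $u$ be a point in the carrier of a wall on it. By Lemma~\ref{chain}, $d_L(g^{-j}u,g^ju)\ge R$ for large $j$. On the other hand, $E$ has bounded projection to $L$, so the distance from $g^{\pm j}$ to $L$ tends to infinity. Hence $d_L(g^{\pm j}u,g^{\pm j})=O(P)$ for large $j$. This contradicts Lemma~\ref{proj}(1) for $E$. So $\bar E$ acts freely on $\bar\W$.

Finally, we represent new walls by old ones, so we have to decide whether $\rho(W)=\rho(W')$. Pick $u\in|W|$ and $v\in|W'|$, and use the solution of the WP in $\bar H$ to find $g\in N$ minimizing $d(u,gv)$. By Lemma~\ref{separate}, equality holds if and only if $W$ and $gW'$ lie in the same component. By \eqref{pieces}, a path joining them involves only walls and axes which come within $R$ of $[u,gv]$. This is a finite check.
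\end{proof}

\section{Random words and transversality}\label{sec:rand}
An \emph{alphabet} is a finite tuple $Y$ of at least two words of $\F_X$. It defines a homomorphism from the free group $\F_Y$ to every quotient of $\F_X$. We call $Y$ \emph{$Q$-admissible} for $H$ if it consists of at most $Q$ words, each of length at most $Q$, and each $x\in X$ equals in $H$ a product of at most $Q$ elements of $Y^{\pm1}$. As before, $H$ has a $Q$-structure with $Q\ge Q_0$.

\begin{lemma}\label{gap}
Let $Y$ be $Q$-admissible. Let $\mathcal O$ be one of the $H$-sets $H$, $\W$, $H/E$, or $H\setminus\{1\}$ with the action by conjugation. If $w$ is uniform in $S_n(\F_Y)$, then for all $o,o'\in\mathcal O$,
$$\mathbb P(w\cdot o=o')\le Q^6\exp(-n/Q^6).$$
\end{lemma}
\begin{proof}
Let $M$ be the operator on $\ell^2(\mathcal O)$ which averages over $Y^{\pm1}$. We claim that $\|M\|\le1-Q^{-6}$. Otherwise some non-negative unit vector $\xi$ has $\langle M\xi,\xi\rangle>1-Q^{-6}$. Then $\|y\xi-\xi\|^2\le2Q^{-5}$ for $y\in Y$. Hence the elements of $X$ and of the basis of $E$ move $\xi$ by at most $\sqrt{2/Q}$.

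When a free group of rank $2$ acts on a set with amenable stabilizers, the permutation representation is weakly contained in the regular one. By Kesten's value $\sqrt3/2$ of the spectral radius, every unit vector is then moved by at least $1/2$ by a basis element. Now $E$ acts freely on $H$ and $\W$, and by malnormality it acts on $H\setminus\{1\}$ with cyclic stabilizers. This is a contradiction in these three cases. It also acts freely on $H/E\setminus\{E\}$. So in the last case $\xi$ is within $O(Q^{-1/2})$ of the indicator function of the coset $E$. This is impossible, since some $x\in X$ lies outside $E$.

The simple random walk on $\F_Y$ almost surely hits $S_n(\F_Y)$, at a time $k\ge n$, and the first point it hits is uniformly distributed. So our probability is at most $\sum_{k\ge n}\|M\|^k$.
\end{proof}

Consider $m\le Q$ words $w_i\in\F_{Y_i}$ over $Q$-admissible alphabets, with
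\begin{equation}\label{window}
Q^{400}\le|w_i|<(Q^{400})^{400}.
\end{equation}
Let $\gamma_i$ be the lexicographically first geodesic of $H$ from $1$ to the value of $w_i$. We call the family \emph{good} if the $\gamma_i$ are $Q^{62}$-transverse and
\begin{itemize}
\item[(R1)] every subword of length $n\ge Q^8$ has length at least $n/Q^7$ in $H$.
\end{itemize}
Goodness is decidable. For a good family, Proposition~\ref{kill} applies with $P=Q^{62}$, so that $\ell^2=Q^{372}$. It yields a quotient with a $Q^{400}$-structure, in which the $w_i$ are trivial and into which $B(Q^8)$ injects.

\begin{propo}\label{good}
If the $w_i$ are independent and uniform in spheres with radii as in \eqref{window}, then the family is good with probability at least $1-\exp(-Q)$.
\end{propo}
\begin{proof}
Put $D=Q^{16}$. Besides (R1), we consider the following conditions.
\begin{itemize}
\item[(R2)] No subword of length at least $Q^{30}$ sends $Z$ to $Z'$, where $Z,Z'$ are walls or left cosets of $E$ such that $|Z|$ and $|Z'|$ meet $B(2D)$.
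\item[(R3)] No two disjoint subwords of length at least $Q^{30}$, in the same or in different $w_i$, have values $g,g'$ with $g'\in B(4D)g^{\pm1}B(4D)$.
\item[(R4)] No subword of length at least $Q^{60}$ conjugates a non-trivial element of $B(Q^{52})$ into $B(Q^{52})$.
\end{itemize}
Conditionally on the preceding letters and on the other words, the law of a subword is at most twice the uniform law on its sphere. Also $\#B(t)\le2\cdot3^t$, and each vertex lies in at most $4Q$ carriers. By Lemma~\ref{gap}, a given subword or pair of subwords violates a given one of (R1)--(R4) with probability at most $\exp(-Q^2/2)$. The number of such choices is bounded by a fixed power of $Q$. So all four conditions hold with probability at least $1-\exp(-Q)$. We show that they imply transversality.

Let $p_i(t)$ be the value of the prefix of length $t$ of $w_i$. By (R1),
$$|t-t'|/Q^7-Q\le d(p_i(t),p_i(t'))\le Q|t-t'|.$$
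In a $\delta$-hyperbolic space, a $(\lambda,C)$-quasigeodesic is at Hausdorff distance $O(\lambda^2(C+\delta))$ from any geodesic with the same endpoints~\cite{GS}. For the subpaths of $p_i$ this distance is thus at most $D$.

Suppose that two vertices of $\gamma_i$ at distance at least $Q^{62}$ lie within $Q^2$ of one of the sets of Definition~\ref{transverse}. Then $p_i(t_0)$ and $p_i(t_1)$ lie within $D+Q^2$ of that set, for some $t_0,t_1$ with $t_1-t_0\ge Q^{61}/2$. If the set is $|Z|$ for a wall or coset $Z$, the subword between $t_0$ and $t_1$ sends $p_i(t_1)^{-1}Z$ to $p_i(t_0)^{-1}Z$, contrary to (R2).

So the set is $h\gamma_j$ with $(h,j)\ne(1,i)$. For $t_0\le t\le t_1$, the point $p_i(t)$ is within $4D$ of some $hp_j(\tau(t))$. Let $s=Q^{40}$ and $t_0\le t\le t_1-s$. The inequalities above give
$$Q^{31}\le|\tau(t+s)-\tau(t)|\le Q^{49}.$$
By (R3), the subword of $w_i$ between $t$ and $t+s$ overlaps the subword of $w_j$ between $\tau(t)$ and $\tau(t+s)$. So $j=i$, whence $h\ne1$, and $|\tau(t)-t|\le Q^{50}$. It follows that $p_i(t)^{-1}hp_i(t)\in B(Q^{52})$. Taking $t=t_0$ and $t=t_0+Q^{60}$ contradicts (R4).
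\end{proof}

\section{Amenability and random quotients}\label{sec:tree}
Fix a $Q_0$-structure on $\F_X$ and put $Q_{j+1}=Q_j^{400}$. A length $n$, or a word of that length, has \emph{level} $j$ if $Q_{j+1}\le n<Q_{j+2}$. This is condition \eqref{window} for $Q=Q_j$. Note that every large length has a level; this is why we needed polynomial bounds.

Fix a computable list $(Y_i,\mathcal A_i,\lambda_i)_{i\ge0}$ of all triples consisting of an alphabet, a partial algorithm on $\F_{Y_i}$ and a positive integer. We require that each triple occurs infinitely often and that $\lambda_i\le i+1$. Only the alphabets matter in this section.

\begin{definition}
An \emph{assignment} is a partial function $\omega$ on $\{0,1,2,\dots\}$ such that $\omega(i)$, when defined, is a word of $\F_{Y_i}$ of level at least $i$. We write $\omega|_j$ for the part of $\omega$ consisting of words of level less than $j$.
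\end{definition}

For each $j$ there are finitely many possible values of $\omega|_j$. The set $\Omega$ of assignments is the inverse limit of these finite sets, so it is a compact space. An assignment has at most $j+1\le Q_j$ words of level $j$.

To $\omega\in\Omega$ we associate groups $\F_X=H_0(\omega)\twoheadrightarrow H_1(\omega)\twoheadrightarrow\cdots$. Each $H_j=H_j(\omega)$ is either trivial, or comes with a $Q_j$-structure and an integer $b_j\le j$, which records the time of the last change. We start with $b_0=0$. If $H_j$ is non-trivial, step $j$ looks at the words of $\omega$ of level $j$ whose alphabet is $Q_j$-admissible for $H_j$.
\begin{itemize}
\item[(a)] If there are such words and they form a good family, then $H_{j+1}$ is the quotient given by Proposition~\ref{kill}, and $b_{j+1}=j+1$.
\item[(b)] If there are such words and they do not form a good family, then $H_{j+1}$ is trivial. We say that $\omega$ \emph{dies} at step $j$.
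\item[(c)] If there are no such words, we compute $\mathsf A(H_j,Q_{b_j})$ and its $Q$-structure. If $Q\le Q_{j+1}$, this group is $H_{j+1}$, and $b_{j+1}=j+1$. Otherwise we wait: $H_{j+1}=H_j$ and $b_{j+1}=b_j$.
\end{itemize}
The group $H_j(\omega)$ is computable from $\omega|_j$. Let $G_\omega=\F_X/N_\omega$ be the direct limit.

Suppose that $\omega$ \emph{survives}, that is, never dies. While we wait in (c), the output of $\mathsf A$ does not change and $Q_j$ grows. So $b_j\to\infty$. Step $j$ is injective on $B(Q_{b_j})$, and hence so is the map $H_j\to G_\omega$. Thus $G_\omega$ is infinite and non-abelian. If $\omega$ is also finite, then the algorithm $\mathsf A$ is applied successfully with arbitrarily large parameters. So $G_\omega$ is amenable for every finite $\omega$.

For a closed set $U\subset\Omega$ we consider the diagonal product
$$G_U=\F_X\Big/\bigcap_{\omega\in U}N_\omega .$$
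For each $g\in\F_X$ the set $\{\omega:g\in N_\omega\}$ is open. By compactness,
\begin{equation}\label{compact}
\text{if $g=1$ in $G_U$, there is $j$ such that $g=1$ in $H_j(\omega)$ for all $\omega\in U$.}
\end{equation}

\begin{lemma}\label{gen}
Let $U$ be closed and let the alphabet $Y$ generate $G_U$. There is $i_0$ such that $\omega(i)$ is trivial in $G_\omega$ whenever $\omega\in U$, $i\ge i_0$, $Y_i=Y$ and $\omega(i)$ is defined.
\end{lemma}
\begin{proof}
Express the elements of $X$ in terms of $Y$ and apply \eqref{compact}. For large $j$, the alphabet $Y$ is $Q_j$-admissible for every $H_j(\omega)$ with $\omega\in U$. As $\omega(i)$ has level at least $i$, it is killed by (a) or (b).
\end{proof}

Let $\Omega_i$ be the set of assignments with domain contained in $\{0,\dots,i-1\}$. It is compact and countable.

\begin{lemma}\label{countable}
The group $G_{\Omega_i}$ is amenable.
\end{lemma}
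\begin{proof}
Let $U$ be the union of the clopen sets $V\subset\Omega_i$ with $G_V$ amenable. Since $G_{V\cup V'}$ embeds in $G_V\times G_{V'}$, every compact subset of $U$ has an amenable diagonal product. So it suffices to prove that $U=\Omega_i$.

Otherwise the countable compact set $\Omega_i\setminus U$ has an isolated point $\omega$. Choose a clopen $V$ with $V\setminus U=\{\omega\}$. A finitely generated subgroup of the kernel of $G_V\to G_\omega$ is trivial in $G_{V'}$ for some clopen neighborhood $V'$ of $\omega$. It therefore embeds in $G_{V\setminus V'}$, which is amenable. So the kernel is amenable. Since $\omega$ is finite, $G_\omega$ is amenable too. Hence $G_V$ is amenable, a contradiction.
\end{proof}

Let $D_{i,j}$ be the image of $\F_X$ in the product of the finitely many groups $H_j(\omega)$, $\omega\in\Omega_i$. These groups have uniformly solvable WP, and by \eqref{compact} their limit as $j\to\infty$ is $G_{\Omega_i}$. By Lemma~\ref{countable} and an exhaustive search, we can compute a strictly increasing sequence $J_i\ge i$ such that $D_{i,J_i}$ carries a $1/(i+1)$-invariant measure. We set
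$$\Omega^*=\{\omega\in\Omega:\ \omega(i)\text{ has level at least $J_i$ whenever defined}\},\qquad\Delta=G_{\Omega^*}.$$
For a finite $\alpha\in\Omega^*$, let $[\alpha]$ be the closed set of its extensions in $\Omega^*$.

\begin{propo}\label{delta}
The group $\Delta$ is amenable. The groups $G_{[\alpha]}$, and in particular $\Delta=G_{[\emptyset]}$, have solvable WP, uniformly in $\alpha$.
\end{propo}
\begin{proof}
If $\omega\in\Omega^*$, then $\omega|_{J_i}\in\Omega_i$. So $\Delta$ is a quotient of $D_{i,J_i}$ for all $i$, and it is amenable.

Given $g\in\F_X$, search for $j$, larger than the levels occurring in $\alpha$, such that for all $\omega\in[\alpha]$ either $H_j(\omega)$ is trivial or $Q_{b_j}\ge|g|$. Such a $j$ exists by compactness. If $g$ is trivial in all these groups $H_j(\omega)$, it is trivial in $G_{[\alpha]}$. Suppose instead that $g\ne1$ in some $H_j(\omega)$. The assignment $\omega|_j$ belongs to $[\alpha]$ and survives, and $g\neq1$ in its limit group. So $g\ne1$ in $G_{[\alpha]}$.
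\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
As $\Delta$ is non-abelian, $Y$ is represented by an alphabet. Take $i_0$ from Lemma~\ref{gen} for $U=\Omega^*$, and fix $m$ indices $i\ge i_0$ with $Y_i=Y$. When the lengths are large, placing $w_1,\dots,w_m$ at these indices defines an assignment $\omega\in\Omega^*$, and $G_\omega$ is a quotient of $\Delta/\ncl{w_1,\dots,w_m}$. Let $j_0$ be the least level of these words. By Proposition~\ref{good}, $\omega$ dies with probability at most $\sum_{j\ge j_0}\exp(-Q_j)$, which tends to $0$. If it survives, $G_\omega$ is infinite.
\end{proof}

\section{Partial Word Problem in amenable groups}\label{sec:wp}
We now have to choose relators from prescribed sets, in an order unrelated to their lengths. We use a potential in the style of Erd\H os and Selfridge~\cite{ES}, which accounts for all future choices. The \emph{weight} of a finite assignment $\eta$ is
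$$\prod_{i\in\operatorname{dom}\eta}\frac{\lambda_i}{|S_{|\eta(i)|}(\F_{Y_i})|}.$$
For a finite $\alpha\in\Omega^*$, let $\Phi_j(\alpha)$ be the total weight of the $\eta\in\Omega$ which have domain disjoint from that of $\alpha$, contain only words of level at most $j$, and are such that $\alpha\cup\eta$ dies at step $j$. This is a computable rational number. We put $\Phi(\alpha)=\sum_{j\ge0}\Phi_j(\alpha)$.

\begin{lemma}\label{potential}
We have $\Phi(\emptyset)<1$. Suppose that $\alpha\in\Omega^*$ is finite and $\Phi(\alpha)<1$. Then:
\begin{enumerate}
\item $\alpha$ survives;
\item given $i\notin\operatorname{dom}\alpha$, a length $n$ of level at least $J_i$, and $T\subset S_n(\F_{Y_i})$ with $|T|\ge|S_n(\F_{Y_i})|/\lambda_i$, one can compute $w\in T$ such that $\alpha_w=\alpha\cup\{i\mapsto w\}$ satisfies $\Phi(\alpha_w)<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\alpha$ has no word of level $j$. Fix the domain of $\eta$, which lies in $\{0,\dots,j\}$, and the lengths of its words, and choose these words uniformly. Conditionally on the words of lower level, Proposition~\ref{good} bounds the probability of dying at step $j$ by $\exp(-Q_j)$. Summing over domains and lengths, we get
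$$\Phi_j(\alpha)\le\big(1+(j+1)Q_{j+2}\big)^{j+1}\exp(-Q_j)\le2^{-j-2}.$$
So $\Phi(\emptyset)\le1/2$, and $\Phi(\alpha)$ is a computable real number, uniformly in $\alpha$. The empty assignment has weight $1$, which gives (1).

For (2), let $j_0$ be the level of $n$. For $j<j_0$ the word $w$ does not affect step $j$, so $\Phi_j(\alpha_w)\le\Phi_j(\alpha)$. For $j\ge j_0$,
$$\frac1{|T|}\sum_{w\in T}\Phi_j(\alpha_w)\le\frac{\lambda_i}{|S_n(\F_{Y_i})|}\sum_{w\in T}\Phi_j(\alpha_w)\le\Phi_j(\alpha),$$
because the middle term is the contribution to $\Phi_j(\alpha)$ of the $\eta$ with $\eta(i)\in T$. So the average of $\Phi(\alpha_w)$ over $T$ is less than $1$. We find $w$ by approximating the numbers $\Phi(\alpha_w)$ in parallel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
Let $T_i\subset\F_{Y_i}$ be the set on which $\mathcal A_i$ stops. We compute finite assignments $\emptyset=\alpha_0\subset\alpha_1\subset\cdots$ in $\Omega^*$ with $\Phi(\alpha_s)<1$. At stage $s$, run $s$ steps of the enumerations of $T_0,\dots,T_s$. Look for the least $i\notin\operatorname{dom}\alpha_s$ such that the enumerated part of $T_i$ contains a proportion at least $1/\lambda_i$ of some sphere whose radius has level at least $J_i$. If there is one, use Lemma~\ref{potential} to assign to $i$ a word of $T_i$. Otherwise put $\alpha_{s+1}=\alpha_s$.

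The assignment $\omega=\bigcup_s\alpha_s$ survives, since $\omega|_j=\alpha_s|_j$ for each $j$ and all large $s$. Let $\Gamma$ be the direct limit of
$$\Delta=G_{[\alpha_0]}\twoheadrightarrow G_{[\alpha_1]}\twoheadrightarrow\cdots.$$
By Proposition~\ref{delta}, it is amenable and computably presented. It maps onto $G_\omega$, so it is infinite and non-abelian.

Represent a finite generating set of $\Gamma$ by an alphabet $Y$. It already generates some $G_{[\alpha_s]}$. Take $i_0$ from Lemma~\ref{gen} for $U=[\alpha_s]$. Let $T\subset\F_Y$ be c.e.\ and non-negligible. For some integer $\lambda$, it contains a proportion at least $1/\lambda$ of infinitely many spheres. Choose $i\ge i_0$ with $Y_i=Y$, $T_i=T$ and $\lambda_i=\lambda$. Each index is treated at most once, so $i$ eventually receives a word $w\in T$. For large $t\geq s$, every $\omega'\in[\alpha_t]$ has $\omega'(i)=w$, and then $w$ is trivial in $G_{\omega'}$. So $w$ is trivial in $G_{[\alpha_t]}$, and hence in $\Gamma$.

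Finally, consider a correct partial algorithm for the WP. The words it declares non-trivial form a c.e.\ set without trivial words, so this set is negligible. The words it declares trivial form a negligible set because $\Gamma$ is infinite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
By \cite[Theorem~4.1]{CC}, it suffices to compute, for every $k$, a word of length greater than $k$ in $\Gamma$. Infinitely many indices with $Y_i=X$ receive a word. Wait for such a word, of a level $j$ with $Q_j>k$, and let $u$ be its prefix of length $Q_j^8$. Since $\omega$ survives and $X$ is always admissible, step $j$ for $\omega$ is of type (a). By (R1), $u$ has length at least $Q_j$ in $H_j(\omega)$. Step $j$ and all later steps are injective on $B(Q_j^8)$. So $u$ has length at least $Q_j$ in $G_\omega$, and therefore in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
Now let $T_i$ be the set of $w\in\F_{Y_i}$ which $\mathcal A_i$ declares non-trivial within $f(|w|)$ steps. These sets are uniformly decidable, so we can treat the levels in increasing order. At stage $j$, go through the unassigned indices $i$ with $J_i\le j$. Whenever $T_i$ contains a proportion at least $1/\lambda_i$ of a sphere whose radius has level $j$, assign to $i$ a word of $T_i$ from that sphere, by Lemma~\ref{potential}.

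The resulting $\omega\in\Omega^*$ survives, and $\omega|_j$ is computable from $j$. The group $G_\omega$ is an infinite quotient of $\Delta$, so it is amenable. Its WP is solvable: a word $g$ can be tested in $H_j(\omega)$ as soon as $Q_{b_j}\ge|g|$.

Suppose that a correct partial algorithm $\mathcal A$, for a generating set $Y$, stops within the time bound on a non-negligible set. Trivial words are negligible, so the corresponding set $T$ of words declared non-trivial is non-negligible. As in the previous proof, some arbitrarily large index $i$ with $Y_i=Y$ and $\mathcal A_i=\mathcal A$ receives a word of $T$. By Lemma~\ref{gen} with $U=\{\omega\}$, this word is trivial in $G_\omega$, a contradiction.
\end{proof}

By \cite[Theorem~3.2]{CC}, the Equality Problem of $\Gamma$ is also solvable only on negligible subsets of $\F_Y^2$. Moreover, $\Gamma$ has no non-trivial quotient with solvable WP, since the words which are non-trivial in such a quotient would form a non-negligible c.e.\ set. In particular, unlike the Dehn monsters of \cite{KM,KlM,MO}, it has no non-trivial finite quotient.

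Our method can kill almost every long word, whereas the construction of a Dehn monster has to deal with arbitrary words. So it leaves open the problem of Myasnikov and Osin~\cite{MO} on amenable Dehn monsters, even in the following weaker form.

\begin{question}
\emph{Does $\mathcal C_3$ contain a computably presented amenable group?}
\end{question}

It also gives no control on growth, and it uses infinitely many relators.

\begin{question}
\emph{Can an amenable group with absolutely unsolvable WP be finitely presented? Can it be computably presented and of intermediate growth?}
\end{question}

\end{document}
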